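\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers,square]{natbib}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\TV}{{\sf TV}}
\newcommand{\KL}{{\sf KL}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\med}{\operatorname{med}}
\newcommand{\conv}{\operatorname{conv}}

\title{Minimax Rates under Huber's Contamination Model\\ for Arbitrary Convex Classes and Norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Gao and Ren found that, for several classes of covariance matrices, the minimax rate under Huber's $\epsilon$-contamination model is the larger of the uncontaminated rate $\M(0)$ and a modulus of continuity $\omega(\epsilon)$. They asked whether there is a general rule. We prove their formula for every convex class of Gaussian means and covariance matrices that has bounded spectra and contains the identity covariance. It holds under every norm and in every dimension, up to constant factors in the risk and the sample size. Moreover, any estimator designed for clean data can be converted into a robust one, without knowledge of $\epsilon$, at an additive cost of order $\omega(\epsilon)$. We also determine what replaces the formula for arbitrary convex families of distributions on a finite set. There the rate can contain a third term, $\epsilon^{-1/4}\sqrt{\M(0)\omega(\epsilon)}$, and nothing larger.
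\end{abstract}

\section{Introduction}

Minimax rates for estimating a structured mean or covariance matrix from clean Gaussian data are known for many parameter classes and loss functions. The estimators that attain them usually fail in the presence of outliers, and the robust rates have been worked out one problem at a time. We show that for convex classes this second analysis is unnecessary. The robust rate is determined by the clean rate and one deterministic quantity.

Let $\{P_\theta:\theta\in\Theta\}$ be a model, where $\Theta$ lies in a finite-dimensional vector space with a norm $\|\cdot\|$. Seminorms are allowed throughout. In Huber's model \citep{huber}, one observes $n$ independent draws from $(1-\epsilon)P_\theta+\epsilon Q$, with $Q$ arbitrary. Write $\PP_{(\epsilon,\theta,Q)}$ for their law, and define
\begin{align*}
\M_n(\epsilon)&=\inf\Big\{r:\ \text{some }\hat\theta\text{ satisfies }\sup_{\theta,Q}\PP_{(\epsilon,\theta,Q)}\{\|\hat\theta-\theta\|>r\}\le\tfrac14\Big\},\\
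\omega(\epsilon)&=\sup\big\{\|\theta-\theta'\|:\ \theta,\theta'\in\Theta,\ \TV(P_\theta,P_{\theta'})\le\epsilon/(1-\epsilon)\big\}.
\end{align*}
Chen, Gao and Ren \citep{cgr18} proved that $\M_n(0)\vee\omega(\epsilon)$ is always a lower bound for $\M_n(\epsilon)$, up to a constant. With their matrix depth they obtained
\begin{equation}
\M_n(\epsilon)\asymp\M_n(0)\vee\omega(\epsilon)\label{eq:rule}
\end{equation}
for unstructured, banded, bandable and sparse covariance matrices under the operator norm. In \citep{cgr16} they posed the problem of finding a general rule. They gave one for losses equivalent to total variation, and left other losses open.

The general results obtained since then restrict either the loss or the class. Prasadan and Neykov \citep{pn} found the robust rate for a Gaussian mean in a star-shaped set under Euclidean loss, and Peng and Neykov \citep{pengn} extended it to $\epsilon$ near $1/2$. Ozminkowski, Jiang and Neykov \citep{ojn} treated star-shaped sets of covariance matrices under the Frobenius norm, with a gap of $\log(1/\epsilon)$ between the bounds. These losses are again locally equivalent to total variation. General norms have been studied for an unconstrained mean \citep{lm,dl}, and the operator norm for an anisotropic covariance matrix \citep{mz}. Minimum distance estimators attain $\omega(\epsilon)$ at the population level \citep{donoholiu}, but their sampling error \citep{zjs} need not match $\M_n(0)$. The difficulty with a general class and norm is that we know nothing about the estimator that attains $\M_n(0)$. It has to be used as a black box.

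Our main result does this. Let $P_\theta=N(\mu,\Sigma)$ with $\theta=(\mu,\Sigma)$. Let $\Theta$ be any convex set on which $\Sigma\preceq MI$ and which contains a point with $\Sigma=I$. We prove that, for every norm,
\[
\M_n(0)\vee\omega(\epsilon)\ \lesssim\ \M_n(\epsilon)\ \lesssim\ \M_{\lfloor n/C_0\rfloor}(0)\vee\omega(\epsilon),
\]
where $C_0$ is absolute and the other constants depend only on $M$. There is no logarithmic factor and no condition relating $n$ to the dimension. The upper bound also holds when an adversary chooses the outliers after seeing the data. It comes from a statement about individual estimators, which preserves their adaptivity and needs no knowledge of $\epsilon$.

Convexity alone does not explain this result. Our second theorem concerns arbitrary convex families of distributions on a finite set. For these we prove
\[
\M_n(\epsilon)\lesssim\M_n(0)+\omega(\epsilon)+\epsilon^{-1/4}\sqrt{\M_n(0)\,\omega(\epsilon)},
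\]
with an absolute constant, and we show that the third term is needed. The largest factor by which (\ref{eq:rule}) can fail for such a family is therefore of order $\epsilon^{-1/4}$.

The Gaussian theorem rests on a construction that we call iterated depth. It estimates the expectation of any Lipschitz function of a whole Gaussian sample, by replacing the integrals over the observations, one at a time, with a calibrated trimmed mean. Nested robust averages go back at least to Siegel's repeated medians \citep{siegel}. The new point is that the accumulated bias stays bounded in any dimension. We combine this with Donoho's affine estimators of linear functionals \citep{donoho94} and Yatracos' selection rule \citep{yatracos}, which raise the confidence level of the clean estimator. High confidence does not by itself give robustness; see Cherapanamjeri and Lee \citep{cl}. Our estimators are not computationally efficient, and the results concern statistical limits only.

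Section \ref{sec:prologue} describes two ways in which (\ref{eq:rule}) can fail. Section \ref{sec:gauss} introduces iterated depth and gives the Gaussian results with examples. Section \ref{sec:convex} treats general convex families. Section \ref{sec:disc} discusses consequences and limitations, and Section \ref{sec:proof} contains the proofs.

We use the following notation. The symbol $|\cdot|$ denotes the Euclidean norm of a vector and the Frobenius norm of a matrix, and $|(\mu,\Sigma)|^2=|\mu|^2+|\Sigma|^2$. Lipschitz constants refer to this norm. A sample in $\R^p$ is a matrix with one observation per column. An \emph{$\epsilon$-corruption} of a sample of size $n$ is any sample that differs from it in at most $\epsilon n$ observations. The standard Gaussian measure is $\gamma$, its univariate distribution function is $\Phi$, and $\gamma f=\int f\,d\gamma$. We write $\KL$ for the Kullback--Leibler divergence and $\|\cdot\|_q$ for $L^q$ norms. Estimators may be randomized. Unless stated otherwise, $c$ and $C$ are positive constants that depend at most on $M$ and may differ between occurrences.

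\section{Prologue: Two Obstructions}\label{sec:prologue}

The first obstruction is known, and it shows that some geometric assumption is needed even for Gaussians. Consider testing $\mu=0$ against $|\mu|\ge\alpha$ in the model $N(\mu,I_p)$. Without contamination, a sample of size $O(\sqrt p/\alpha^2)$ is enough. When $\epsilon$ is much smaller than $\alpha$, the modulus of continuity gives no further restriction. Nevertheless, Canonne et al.\ \citep{canonne} showed that Huber contamination requires a sample of size at least $p\epsilon^3/\alpha^4$, up to logarithmic factors. The alternative in this problem is not convex.

The second obstruction shows that convexity is not sufficient. On $\{0,1\}\times\{-1,1\}$, define
\begin{equation}
P_t(0,\pm1)=(1-\epsilon)\frac{1\pm at}{2},\qquad P_t(1,\pm1)=\epsilon\,\frac{1\pm t}{2},\qquad a=\frac1{4\sqrt n},\label{eq:coins}
\end{equation}
for $t\in[-1,1]$. This family is a line segment of distributions. We estimate $t$ under absolute loss.

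\begin{proposition}\label{prop:coins}
For $0<\epsilon<1/5$, the model (\ref{eq:coins}) satisfies
\[
\M_n(0)\le\frac{2}{\sqrt{n\epsilon}},\qquad\omega(\epsilon)\le13\epsilon\sqrt n,\qquad\M_n(\epsilon)\ge1 .
\]
\end{proposition}

For $n\asymp\epsilon^{-3/2}$, both terms in (\ref{eq:rule}) are $O(\epsilon^{1/4})$, while the robust risk is of order one. The clean estimator relies on rare observations, whose information the outliers can erase. The modulus is small because of the common observations, which are too weak to be useful at this sample size. To prove (\ref{eq:rule}) for Gaussians, we must show that no convex class and no norm can create a similar effect.

\section{Robust Estimation over Gaussian Classes}\label{sec:gauss}

In this section $P_\theta=N(\mu,\Sigma)$ on $\R^p$, with $\theta=(\mu,\Sigma)$. Location and covariance problems are obtained by fixing one of the two components.

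\subsection{Iterated Depth}

Let $G_j$ be the group of orthogonal $j\times j$ matrices that fix $(1,\dots,1)^T$. If the columns of $Y\in\R^{p\times j}$ are i.i.d.\ from $P_\theta$, then so are the columns of $YO$, for each $O\in G_j$. Write
\[
\Pi_jV(Y)=\int_{G_j}V(YO)\,dO
\]
for the average under Haar measure, and let $\Pi_0$ be the identity. Similarly, if $X\in\R^{p\times N}$ is a sample from $P_\theta$, then $Xw\sim P_\theta$ for every $w$ in the sphere
\[
\Sp=\Big\{w\in\R^N:\ \sum_iw_i=\sum_iw_i^2=1\Big\}.
\]
This sphere contains the coordinate vectors $e_1,\dots,e_N$. Given a functional $\A$ on the continuous functions on $\Sp$, and a continuous $\psi:\R^p\to\R$, we write $\A_X\psi=\A(w\mapsto\psi(Xw))$.

\begin{lemma}\label{lem:A}
For every $\kappa\in(0,1)$, there exist $N\ge3$ and a functional $\A$ with the following properties.
\begin{enumerate}
\item[(i)] If $f\le g$, then $\A f\le\A g$. Also $\A(-f)=-\A f$, and $\A(f+a)=\A f+a$ for $a\in\R$.
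\item[(ii)] For each $i_0$, we have $\A f\ge\min_{i\ne i_0}f(e_i)$.
\item[(iii)] If $X\in\R^{p\times N}$ is standard Gaussian, then $\E\A_Xq=\gamma q$ for every polynomial $q$ on $\R^p$ of degree at most two.
\item[(iv)] For the same $X$ and all continuous $\psi,\psi'\in L^2(\gamma)$,
\[
\E\big(\A_X\psi-\A_X\psi'-\gamma(\psi-\psi')\big)^2\le\kappa^2\Var_\gamma(\psi-\psi').
\]
\end{enumerate}
Neither $N$ nor $\A$ depends on $p$.
\end{lemma}

Thus $\A_X$ is a monotone average that tolerates one outlier and is exactly unbiased for quadratics. An ordinary trimmed mean lacks the last property, because Gaussian quadratic forms are skewed. We fix $\kappa$ to be a small absolute constant, chosen in Section \ref{sec:pfdepth}. Then $N$ is absolute as well.

Let $\varphi$ be a Lipschitz function on $\R^{p\times m}$, and let $X_1,\dots,X_m\in\R^{p\times N}$ be blocks of data. Define functions $V_j$ on $\R^{p\times j}$ by
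\begin{equation}
V_m=\Pi_m\varphi,\qquad V_{j-1}=\Pi_{j-1}\big[Y\mapsto\A_{X_j}V_j(Y,\cdot)\big],\quad j=m,\dots,1.\label{eq:rec}
\end{equation}
The \emph{iterated depth} $\D(\varphi)$ is the average of the number $V_0$ over the $m!$ orderings of the blocks. Each step is monotone and odd. Hence, for all data,
\begin{equation}
\varphi+\varphi'\le0\quad\Longrightarrow\quad\D(\varphi)+\D(\varphi')\le0.\label{eq:excl}
\end{equation}
We will attach a score $\varphi_\theta$ to each parameter, in such a way that the scores of distant parameters have a nonpositive sum. By (\ref{eq:excl}), two distant parameters cannot both have positive depth.

To describe the effect of outliers, mark one column in each of $k$ blocks. For a marked block, replace $\A_{X_j}\psi$ in (\ref{eq:rec}) by the minimum of $\psi$ over the unmarked columns. Call the result $\D^-(\varphi)$. It does not depend on the marked columns, and $\D(\varphi)\ge\D^-(\varphi)$ by (i) and (ii).

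\begin{proposition}\label{prop:depth}
Let $\varphi$ be $1$-Lipschitz, and let the unmarked columns be i.i.d.\ from $P_\theta$ with $\Sigma\preceq MI$. Write $\E_\theta\varphi$ for the mean of $\varphi$ under $P_\theta^m$. There is an absolute constant $C$ such that, for all $t>0$,
\[
\PP\Big\{\D^-(\varphi)\le\E_\theta\varphi-\sqrt M\Big(C+\frac{Ck}{\sqrt m}+t\Big)\Big\}\le e^{-t^2/2}.
\]
\end{proposition}

A direct estimate allows each of the $m$ steps a bias of order $m^{-1/2}$, for a total of $\sqrt m$. The proposition says that the total is bounded when $k=0$, and that each outlier adds only $O(m^{-1/2})$. The reason is that a $G_j$-invariant function is nearly quadratic in each column, unless much of it lies in high Hermite degrees. The recursion damps those degrees.

\subsection{General Convex Classes}

We assume that
\begin{equation}
\Theta\text{ is star-shaped about a point }\theta_0=(\mu_0,I),\quad\text{and}\quad0\preceq\Sigma\preceq MI\text{ on }\Theta.\label{eq:star}
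\end{equation}
Since the norm is arbitrary, a linear change of variables allows any positive definite matrix in place of $I$. Define the Euclidean modulus
\[
\omega_2(s)=\sup\{\|\theta-\theta'\|:\ \theta,\theta'\in\conv\Theta,\ |\theta-\theta'|\le s\}.
\]
It is nondecreasing, and $\omega_2(as)\le a\,\omega_2(s)$ for $a\ge1$.

\begin{thm}\label{thm:transfer}
There exist an absolute constant $C_0$ and a constant $C=C(M)$ with the following property. Assume (\ref{eq:star}) and $n\ge C_0$. Let $T$ be any estimator based on $\lfloor n/C_0\rfloor$ clean observations, and let $r(\cdot)$ satisfy
\[
\PP_\theta\{\|T-\theta\|>r(\theta)\}\le\tfrac14\qquad\text{for all }\theta\in\Theta.
\]
Then there is a single estimator $\hat\theta$ such that, for all $\theta\in\Theta$, $\epsilon\in[0,1/3]$ and $\delta\in[e^{-n},1/4]$, a sample from $P_\theta^n$ has the following property with probability at least $1-\delta$. On every $\epsilon$-corruption of it,
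\[
\|\hat\theta-\theta\|\le C\left[r\Big(\frac{\theta+3\theta_0}{4}\Big)+\omega_2\Big(\epsilon+\sqrt{\frac{\log(1/\delta)}{n}}\Big)\right].
\]
\end{thm}

No stability or tail bound is required of $T$. For a convex class, the term involving $\omega_2$ is controlled by the two known lower bounds, and we obtain the general rule.

\begin{thm}\label{thm:rule}
Let $\Theta$ be convex and satisfy (\ref{eq:star}). For every norm, all $p\ge1$, $n\ge C_0$ and $0\le\epsilon<1/5$,
\[
\tfrac12\big(\M_n(0)\vee\omega(\epsilon)\big)\le\M_n(\epsilon)\le C\big(\M_{\lfloor n/C_0\rfloor}(0)\vee\omega(\epsilon)\big),
\]
where $C$ depends only on $M$. The same bounds hold with $\omega_2(\epsilon)/4$ in place of $\omega(\epsilon)$. If $\Sigma=I$ throughout $\Theta$, then $\lfloor n/C_0\rfloor$ can be replaced by $n$.
\end{thm}

Thus (\ref{eq:rule}) holds as written for all convex location classes. For covariance classes it holds whenever a constant factor in $n$ changes the clean rate by at most a constant factor, as is the case for the usual polynomial and logarithmic rates.

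\begin{remark}
Linear regression with standard Gaussian design is included. The pair $(x,y)$ has covariance matrix $\left(\begin{smallmatrix}I&\beta\\ \beta^T&\tau\end{smallmatrix}\right)$. If $\beta$ ranges over a convex set containing the origin, and $|\beta|^2\le\tau\le M$, these matrices form a convex class with spectra bounded by $M+1$. Any norm on $\beta$ may serve as the loss.
\end{remark}

\subsection{Operator and Frobenius Norms}

Take $\mu=0$. Any norm bounded by the Frobenius norm has $\omega_2(s)\le s$. So for every class satisfying (\ref{eq:star}), convex or not, the error in Theorem \ref{thm:transfer} is at most
\begin{equation}
C\left[r\Big(\frac{\Sigma+3I}{4}\Big)+\epsilon+\sqrt{\frac{\log(1/\delta)}{n}}\right].\label{eq:op}
\end{equation}
The upper bounds of \citep{cgr18} for unstructured, banded, bandable and sparse matrices therefore follow from their case $\epsilon=0$. For matrices with at most $s$ nonzero entries per row, taking $T$ to be the thresholding estimator \citep{bl} gives $s\sqrt{\log p/n}+\epsilon$ in operator norm. For the Frobenius norm, (\ref{eq:op}) removes the factor $\log(1/\epsilon)$ of \citep{ojn} from the bound in probability.

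One may also take $\Theta=\{0\preceq\Sigma\preceq MI\}$ and impose no structure. The map $\Sigma\mapsto(\Sigma+3I)/4$ preserves off-diagonal zeros, off-diagonal decay and Toeplitz form. If $T$ adapts to such structures, then so does $\hat\theta$.

\subsection{Bandable and Toeplitz Matrices}

For other classes and norms, the cost of contamination can be much larger or much smaller than $\epsilon$. By Theorem \ref{thm:rule}, finding it is a deterministic calculation. For $M\ge2$ and $p\ge2$, consider
\[
\mathcal F_\alpha=\Big\{0\preceq\Sigma\preceq MI:\ \max_j\sum_{i:|i-j|>k}|\sigma_{ij}|\le M_0k^{-\alpha}\text{ for all }k\ge1\Big\}.
\]

\begin{proposition}\label{prop:ex}
Let $0<\epsilon<1/5$. For $\mathcal F_\alpha$ under the matrix $\ell_1$ norm $\max_j\sum_i|\sigma_{ij}|$,
\[
\omega_2(\epsilon)\asymp\epsilon^{\frac{2\alpha}{2\alpha+1}}\wedge\epsilon\sqrt p .
\]
For the Toeplitz matrices in $\mathcal F_\alpha$ under the operator norm,
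\[
\omega_2(\epsilon)\lesssim(\epsilon^2/p)^{\frac{\alpha}{2\alpha+1}}+p^{-\alpha}.
\]
The constants depend only on $\alpha$ and $M_0$.
\end{proposition}

In the Toeplitz case, the cost of a fixed proportion of outliers tends to zero as the dimension grows.

\section{Extension to Convex Families of Distributions}\label{sec:convex}

We now drop the Gaussian assumption. Let $\mathcal X$ be a finite set, let $\Theta$ be a convex set of probability vectors on $\mathcal X$, and let $P_\theta=\theta$. The loss is any seminorm on $\R^{\mathcal X}$. This covers the estimation of any affine function of the distribution with values in a normed space. Examples are discrete density estimation under convex constraints, mixture models, and mean estimation under convex moment conditions.

\begin{thm}\label{thm:convex}
There is an absolute constant $C$ such that, for every such model, all $n\ge C$ and $0<\epsilon<1/5$,
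\[
\M_n(\epsilon)\le C\Big(\M_n(0)+\omega(\epsilon)+\epsilon^{-1/4}\sqrt{\M_n(0)\,\omega(\epsilon)}\Big).
\]
\end{thm}

The constant does not depend on the size of $\mathcal X$. Proposition \ref{prop:coins} shows that the third term is sharp. In that example, with $\epsilon^{-1}\ll n\ll\epsilon^{-2}$, the first two terms tend to zero, the third is $O(1)$, and $\M_n(\epsilon)\ge1$. Taking $n\asymp\epsilon^{-3/2}$, we conclude that
\[
\sup\frac{\M_n(\epsilon)}{\M_n(0)\vee\omega(\epsilon)}\asymp\epsilon^{-1/4},
\]
where the supremum is over all nontrivial models of this section and all $n\ge C$.

\section{Discussion}\label{sec:disc}

\subsection{The Role of the Adversary}

The lower bound in Theorem \ref{thm:rule} uses Huber's model. The upper bound holds for $\epsilon$-corruptions, in which the adversary sees the sample and chooses which observations to replace. On convex Gaussian classes the two models therefore have the same minimax rate, up to constants in the risk and the sample size. This is in contrast with mean testing, where an adversary who sees the sample is strictly stronger \citep{canonne}.

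\subsection{Limitations}

The constant $C_0$ is very large. For general covariance classes we have not proved that $\M_{\lfloor n/C_0\rfloor}(0)\lesssim\M_n(0)$, so the change of sample size remains in Theorem \ref{thm:rule}. Iterated depth relies on rotations across observations. It does not cover the elliptical distributions treated in \citep{cgr18}. Our argument also does not cover classes that are convex only in the precision matrix. Finally, a computationally efficient version of Theorem \ref{thm:transfer} is unlikely to exist, in view of the statistical query lower bound of \citep{dks} for covariance estimation in operator norm.

\section{Proofs of Main Results}\label{sec:proof}

\subsection{Auxiliary Lemmas}

We use the following standard facts about a standard Gaussian vector $g$.
\begin{enumerate}
\item[(G1)] An $L$-Lipschitz function of $g$ falls at least $Lt$ below its mean, or its median, with probability at most $e^{-t^2/2}$ \citep{blm}.
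\item[(G2)] A polynomial $q$ of degree $\ell$ satisfies $\|q(g)\|_4\le3^{\ell/2}\|q(g)\|_2$ \citep{janson}.
\item[(G3)] For measurable $a$ with values in $[0,1]$, the function $y\mapsto\Phi^{-1}(\E a(y+g))$ is either $1$-Lipschitz or identically $\pm\infty$. This follows from the Neyman--Pearson lemma, and is the basis of randomized smoothing \citep{salman}.
\end{enumerate}

\begin{proof}[Proof of Lemma \ref{lem:A}]
Constants in this proof are absolute, and $N$ is large. Let $\nu$ be the uniform probability measure on $\Sp$. Let $f_{(1)}\le\dots\le f_{(N)}$ be the ordered values of $f(e_1),\dots,f(e_N)$. With $\eta=N^{-5/8}$, set
\begin{equation}
\tau(f)=\frac1{N-2}\sum_{i=2}^{N-1}f_{(i)},\qquad
\A f=(1-\eta)\tau(f)+\eta\med\big\{f_{(2)},\ \nu f+b(f),\ f_{(N-1)}\big\}.\label{eq:A}
\end{equation}
We will construct an odd functional $b$, unchanged by adding constants to $f$, such that
\begin{equation}
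|b(f)-b(g)|\le\nu|f-g|.\label{eq:blip}
\end{equation}
Then $\nu f+b(f)$ is monotone, and (i) follows. Property (ii) follows from $\A f\ge f_{(2)}$.

For (iv), we may assume by (i) that $h=\psi-\psi'$ has mean zero. Let $x_i$ be the columns of $X$. The trimmed sum is the full sum minus the maximum and the minimum. Hence
\[
|\A_X\psi-\A_X\psi'|\le\frac{|\sum_ih(x_i)|+2\max_i|h(x_i)|}{N-2}+\eta\Big(\max_i|h(x_i)|+2\int|h(Xw)|\,d\nu(w)\Big).
\]
The right side has $L^2$ norm at most $\big(3\sqrt N/(N-2)+\eta(\sqrt N+2)\big)\|h\|_2$. This is at most $\kappa\|h\|_2$ for large $N$. It remains to choose $b$ so that (iii) holds.

\emph{Quadratics on the sphere.} Let $\mathcal Q$ be the space of polynomials of degree at most two on $\Sp$ with $\nu f=0$. Place the origin at the center of $\Sp$. Each $f\in\mathcal Q$ is then the sum of a linear form and a quadratic form, which are orthogonal in $L^2(\nu)$. Applying (G2) to each form, in polar coordinates, gives $\|f\|_4\le C\|f\|_2$. By H\"older's inequality, $\|f\|_2\le C\|f\|_1$. Since $\nu f_+=\nu f_-=\|f\|_1/2$, the Paley--Zygmund inequality gives a constant $c_0>0$ with
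\begin{equation}
\nu\{f\ge c_0\|f\|_2\}\ge c_0,\qquad\nu\{f\le-c_0\|f\|_2\}\ge c_0.\label{eq:pz}
\end{equation}

Let $O$ be uniform on $G_N$. Each $Oe_i$ has law $\nu$. Seen from the center of $\Sp$, two of these points make an angle with cosine $t=-1/(N-1)$. By the Funk--Hecke formula and Laplace's integral representation \citep{ah}, a spherical harmonic of degree $\ell\ge1$ has correlation
\[
\E\big(t+\mathrm i\sqrt{1-t^2}\,\zeta\big)^\ell
\]
at two such points, where $\zeta$ is a coordinate of a uniform unit vector in $\R^{N-2}$. Its absolute value is $|t|$ for $\ell=1$, and at most $t^2+1/(N-2)$ for $\ell\ge2$. Both are at most $2/N$. Therefore $\Var\sum_ih(Oe_i)\le3N\Var_\nu h$ for all $h\in L^2(\nu)$.

Write $L_f=(f\circ O)_{(2)}$ and $U_f=(f\circ O)_{(N-1)}$. Chebyshev's inequality, applied to the number of points $Oe_i$ in each set of (\ref{eq:pz}), shows that
\[
B_f=\{L_f>-c_0\|f\|_2\}\cup\{U_f<c_0\|f\|_2\}
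\]
has probability at most $C/N$. We also note that $f^*=\max_i|f(Oe_i)|$ satisfies $\|f^*\|_4\le CN^{1/4}\|f\|_2$.

\emph{Calibration.} For $f\in\mathcal Q$, define
\[
\beta(f)=-\frac{1-\eta}{\eta}\,\E\tau(f\circ O),\qquad\Lambda(a,f)=\E\big[(a-U_f)_+-(L_f-a)_+\big].
\]
Since $\E\sum_if(Oe_i)=0$, only the maximum and the minimum contribute to $\beta$. Thus
\[
|\beta(f)-\beta(g)|\le\frac{2\E(f-g)^*}{\eta(N-2)}\le CN^{-1/8}\|f-g\|_2 .
\]
If $|a|\le c_0\|f\|_2$ and $|a'|\le c_0\|g\|_2$, the integrands of $\Lambda(a,f)$ and $\Lambda(a',g)$ vanish outside $B_f\cup B_g$. By H\"older's inequality,
\[
|\Lambda(a,f)-\Lambda(a',g)|\le2\E\big[(|a-a'|+(f-g)^*)\mathbf 1_{B_f\cup B_g}\big]\le\frac{C|a-a'|}{N}+\frac{C\|f-g\|_2}{\sqrt N}.
\]
Use these bounds first with $(a',g)=(0,0)$ and then with $g=f$. They show that $a\mapsto\beta(f)+\Lambda(a,f)$ is a contraction of $[-c_0\|f\|_2,c_0\|f\|_2]$ into itself. Let $b(f)$ be its fixed point. By uniqueness, $b$ is odd and $G_N$-invariant on $\mathcal Q$. The same bounds give
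\[
|b(f)-b(g)|\le CN^{-1/8}\|f-g\|_2\le\tfrac12\|f-g\|_1,\qquad f,g\in\mathcal Q.
\]
Since $\E\med\{L_f,a,U_f\}=a-\Lambda(a,f)$, the fixed point equation says that $\E\A(f\circ O)=0$ for $f\in\mathcal Q$.

\emph{Extension.} We extend $b$ to all continuous $f$ by McShane's formula, followed by antisymmetrization:
\[
b_+(f)=\inf_{q\in\mathcal Q}\Big\{b(q)+\tfrac12\|f-\nu f-q\|_1\Big\},\qquad b(f)=\frac{b_+(f)-b_+(-f)}2 .
\]
This agrees with the earlier definition on $\mathcal Q$. It is odd, ignores constants, and satisfies (\ref{eq:blip}). Now $\E\A(f\circ O)=\nu f$ for every quadratic $f$. Since $XO$ has the law of $X$, we get $\E\A_Xq=\E\int q(Xw)\,d\nu(w)=\gamma q$, which is (iii).
\end{proof}

For a function $V$ of a standard Gaussian matrix, let $V^{[\ell]}$ be its Hermite component of degree $\ell$. Define the energy
\[
\En(V)=\gamma|\nabla V|^2=\sum_{\ell\ge1}\ell\,\|V^{[\ell]}\|_2^2,
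\]
and write $\En(\cdot,\cdot)$ for the associated bilinear form.

\begin{lemma}\label{lem:inv}
Let $j\ge3$, and let $V(Y,y)$ be a Lipschitz, $G_j$-invariant function on $\R^{p\times j}$, with last column $y$. Put $U(Y)=\int V(Y,y)\,d\gamma(y)$, $W=V-U$ and $d=\En(W)=\En(V)-\En(U)$. Let $R$ be the $L^2(\gamma)$ distance from $V$ to the functions that are polynomials of degree at most two in $y$. Then, with an absolute constant $C$,
\[
\|W\|_2^2\le\frac{\En(V)}j\le d,\qquad\sum_{\ell\ge1}\ell\Big(\frac\ell j\wedge1\Big)\|V^{[\ell]}\|_2^2\le Cd,\qquad R^2\le\frac{Cd}j .
\]
\end{lemma}

\begin{proof}
Fix $\ell\ge1$ with $V^{[\ell]}\ne0$, and put $\lambda=\ell/j$. The constant tensor $\mathbf v=\nabla^\ell V^{[\ell]}$ is symmetric and $G_j$-invariant. Choose one of its entries with probability proportional to its square, and let $a_1,\dots,a_\ell\in\{1,\dots,j\}$ be its column indices. Their law is invariant under permutations of the positions and of the values.

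Let $D$ be the number of indices equal to $j$. The part of $V^{[\ell]}$ with Hermite degree $i$ in $y$ has squared norm $\PP(D=i)\|V^{[\ell]}\|_2^2$. We have $\E D=\lambda$, and $1/j\le\PP(D\ge1)\le\lambda$. Summing over $\ell$ gives the first assertion.

Let $m_2=\E D(D-1)$ and $m_3=\E D(D-1)(D-2)$. We claim that
\begin{equation}
m_3\le C(\lambda m_2+\lambda^3).\label{eq:m3}
\end{equation}
We may assume $\ell\ge3$. Let $\pi_{abc}$ and $\pi_{ab}$ be the laws of $(a_1,a_2,a_3)$ and $(a_1,a_2)$. The vector $u=(-\frac13,\frac23,\frac23,0,\dots,0)^T$ is the image of $e_1$ under an element of $G_j$. Contracting the first three column indices of $\mathbf v$ with $u$, or with $e_1$, therefore gives tensors of the same norm. Since $\sum_a|u_a|^3=17/27$, the triangle inequality yields
\[
\sqrt{\pi_{111}}\le\sum_{a,b,c}|u_au_bu_c|\sqrt{\pi_{abc}}\le\tfrac{17}{27}\sqrt{\pi_{111}}+C\big(\sqrt{\pi_{112}}+\sqrt{\pi_{123}}\big).
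\]
Thus $\pi_{111}\le C(\pi_{112}+\pi_{123})$. By symmetry, $\pi_{112}\le\pi_{11}/(j-1)$ and $\pi_{123}\le1/(j(j-1)(j-2))$. As $m_2=\ell(\ell-1)\pi_{11}$ and $m_3=\ell(\ell-1)(\ell-2)\pi_{111}$, this proves (\ref{eq:m3}).

By the Cauchy--Schwarz inequality, $m_2\le\lambda+\E D(D-2)_+\le\lambda+\sqrt{\lambda m_3}$. Together with (\ref{eq:m3}), this gives $m_3\le C(\lambda^2+\lambda^3)$, and then $m_2\le C(\lambda+\lambda^2)$. Consequently,
\[
\PP(D\ge1)\ge\frac{\lambda^2}{m_2+\lambda}\ge c(\lambda\wedge1),\qquad\PP(D\ge3)\le m_3\wedge1\le C\lambda(\lambda\wedge1).
\]
Multiply the first bound by $\ell\|V^{[\ell]}\|_2^2$ and the second by $\|V^{[\ell]}\|_2^2$, and sum over $\ell$. This gives the remaining assertions.
\end{proof}

The last lemma raises the confidence level of a clean estimator. Write $h\theta=(\theta+\theta_0)/2$, which lies in $\Theta$ by (\ref{eq:star}). Put $w_\pm=(1\pm\sqrt3)/4$, so that $w_++w_-=w_+^2+w_-^2=1/2$. If $x,x'\sim P_\theta$ and $g\sim\gamma$ are independent, then
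\begin{equation}
w_+x+w_-x'+\mu_0/2+g/\sqrt2\ \sim\ P_{h\theta}.\label{eq:half}
\end{equation}
We \emph{halve} a sample by applying (\ref{eq:half}) to disjoint pairs of observations. Suppose a procedure is run on the halved sample, and $q(X)$ is the probability of some outcome given the original sample $X$. By (G3),
\begin{equation}
\Phi^{-1}(q(X))\text{ is $1$-Lipschitz in }X,\text{ or identically }\pm\infty.\label{eq:smooth}
\end{equation}

\begin{lemma}\label{lem:boost}
Assume (\ref{eq:star}). Let $T$ use $m_0$ observations and satisfy $\PP_\theta\{\|T-\theta\|>r(\theta)\}\le1/4$ on $\Theta$. For $v\ge1$, put $s=\sqrt{v/m_0}+v/m_0$. There is an estimator $T_v$, based on $3m_0+1$ clean observations, with
\[
\PP_\theta\big\{\|T_v-\theta\|>6r(h\theta)+C\omega_2(s)\big\}\le e^{-v}\qquad\text{for all }\theta\in\Theta.
\]
\end{lemma}

\begin{proof}
Halve the first $2m_0$ observations $X$, apply $T$, and form $z=2T-\theta_0$. Let $q(X)$ be the conditional probability that $\|z-\theta\|\le2r(h\theta)$. Since $\E q\ge3/4$, we have $\PP(q\ge1/2)\ge1/2$. By (\ref{eq:smooth}) and (G1),
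\[
q(X)\ge\Phi(-\sqrt{6Mv})\ge e^{-Cv}
\]
with probability at least $1-e^{-3v}$. Repeat the construction $B=\lceil3ve^{Cv}\rceil$ times, with the same $X$ and fresh randomness. With probability at least $1-2e^{-3v}$, the list $z_1,\dots,z_B$ contains a point $z^*$ within $2r(h\theta)$ of $\theta$.

For each pair $i,i'$, choose a linear functional $f$ with $|f|\le\|\cdot\|$ and $f(z_i-z_{i'})=\|z_i-z_{i'}\|$. Let $\mathcal K=\conv\Theta-\conv\Theta$. For $x\in\mathcal K$ we have $f(x)\le\omega_2(s)(1+|x|/s)$. By the minimax theorem,
\[
\min_{|w|\le\omega_2(s)/s}\ \sup_{x\in\mathcal K}\big(f(x)-\langle w,x\rangle\big)=\sup_{x\in\mathcal K}\Big(f(x)-\frac{\omega_2(s)}s|x|\Big)\le\omega_2(s).
\]
Let $w$ be a minimizer. As $\mathcal K$ is symmetric, $|f(x)-\langle w,x\rangle|\le\omega_2(s)$ on $\mathcal K$. Let $\tilde\theta$ consist of the sample mean and the unbiased sample covariance of the remaining $m_0+1$ observations. Following \citep{donoho94}, we use the affine estimator
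\[
\hat f=f(\theta_0)+\langle w,\tilde\theta-\theta_0\rangle .
\]
The tail bounds for Gaussian linear and quadratic forms \citep{blm} give
\[
\PP\big\{|\langle w,\tilde\theta-\theta\rangle|>C|w|(\sqrt{t/m_0}+t/m_0)\big\}\le4e^{-t}.
\]
Take $t$ to be a large multiple of $v$. With probability at least $1-e^{-3v}$, all of the at most $B^2$ functionals then satisfy $|\hat f-f(\theta)|\le\Delta:=C\omega_2(s)$.

Let $T_v$ be the point of the list that minimizes $\max_f|f(z_i)-\hat f|$. This maximum is at most $2r(h\theta)+\Delta$ at $z^*$, and hence also at $T_v$. The functional attached to this pair gives $\|T_v-z^*\|\le4r(h\theta)+2\Delta$. The lemma follows, because $3e^{-3v}\le e^{-v}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:depth}}\label{sec:pfdepth}

Applying $y\mapsto\mu+\Sigma^{1/2}y$ to every column commutes with $Y\mapsto YO$ and with $X\mapsto Xw$. After dividing $\varphi$ by $\sqrt M$, we may assume that $P_\theta=\gamma$ and $M=1$. In this proof, $V_j$ denotes the recursion that defines $\D^-$.

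\emph{Concentration.} By (i), $|\A f-\A g|\le\sup|f-g|$, and the same holds for a minimum. For two data sets, downward induction on $j$ therefore gives
\[
|V_j(Y)-V_j'(Y')|^2\le|Y-Y'|^2+\sum_{i>j}|X_i-X_i'|^2,
\]
with the marked columns omitted. So each $V_j$ is $1$-Lipschitz, and $\En(V_j)\le1$. Also, $\D^-(\varphi)$ is a $1$-Lipschitz function of the data. By (G1), it suffices to prove
\begin{equation}
\E V_0\ge\gamma\varphi-C(1+k/\sqrt m)\label{eq:bias}
\end{equation}
when the blocks are in uniformly random order.

\emph{One step.} Fix $j\ge3$, and condition on the data and marks of blocks $j+1,\dots,m$. This determines $V=V_j$. It also determines the proportion $\epsilon_j$ of marked blocks among the first $j$, which is the conditional probability that block $j$ is marked. In the notation of Lemma \ref{lem:inv}, write
\[
V_{j-1}=\Pi_{j-1}(U+\xi),
\]
where $\xi(Y)$ is the value that block $j$ assigns to $V(Y,\cdot)$, minus $U(Y)$.

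Suppose first that the block is unmarked. Apply (iii) and (iv) to $V(Y,\cdot)$ and its best quadratic approximation. Integrating over $Y$ gives $\|\E\xi\|_2\le\kappa R$. Applying (iv) to $V(Y,\cdot)$ and $V(Y',\cdot)$ gives
\[
\E\big(\xi(Y)-\xi(Y')\big)^2\le\kappa^2\int\big(W(Y,y)-W(Y',y)\big)^2\,d\gamma(y).
\]
Average this over standard Gaussian $Y,Y'$ with correlation $e^{-t}$, divide by $2t$, and let $t\downarrow0$. By the Hermite expansion and monotone convergence, $\E\En(\xi)\le\kappa^2d$.

For a marked block, the minimum over $N-1$ columns satisfies (iv) with $\sqrt N$ in place of $\kappa$. Comparison with the zero function gives $\|\E\xi\|_2\le\sqrt N\|W\|_2$, and the argument above gives $\E\En(\xi)\le Nd$.

Let $\bar\xi$ be the expectation of $\xi$ over both the mark and the data of block $j$. Combining the two cases with Lemma \ref{lem:inv}, we obtain
\begin{equation}
\|\bar\xi\|_2\le C\kappa\sqrt{d/j}+\epsilon_j\sqrt{N/j},\label{eq:xi}
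\end{equation}
as well as $\En(\bar\xi)^{1/2}\le(\kappa+\epsilon_j\sqrt N)\sqrt d$ and $\E\En(\xi)\le(\kappa^2+\epsilon_jN)d$.

Next we split the Hermite degrees at $j$. Since $\|U^{[\ell]}\|_2\le\|V^{[\ell]}\|_2$ and $d\le1$, Lemma \ref{lem:inv} gives
\begin{align*}
\En(U,\bar\xi)&\le\Big(\sum_{\ell\le j}\ell^2\|V^{[\ell]}\|_2^2\Big)^{1/2}\|\bar\xi\|_2+\Big(\sum_{\ell>j}\ell\|V^{[\ell]}\|_2^2\Big)^{1/2}\En(\bar\xi)^{1/2}\\
&\le C\sqrt{jd}\,\|\bar\xi\|_2+C\sqrt d\,\En(\bar\xi)^{1/2}\ \le\ C\kappa d+C\epsilon_j\sqrt{Nd}.
\end{align*}
Averaging over rotations does not increase the energy. Hence
\[
\E\En(V_{j-1})\le\En(U)+2\En(U,\bar\xi)+\E\En(\xi)\le\En(V_j)-d+C\kappa d+CN\epsilon_j\sqrt d .
\]
Here $C$ is absolute and does not depend on $\kappa$ or $N$. We now fix $\kappa$ so that $C\kappa\le1/2$. This fixes $N$, which we absorb into the constants. By the inequality between arithmetic and geometric means,
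\begin{equation}
\E\En(V_{j-1})\le\En(V_j)-d/4+C\epsilon_j^2.\label{eq:energy}
\end{equation}

\emph{Summation.} Let $a_j$ and $d_j$ be the unconditional expectations of $\En(V_j)$ and of $d$ at step $j$. Then $a_j\le1$ and $a_j/j\le d_j$. The variable $j\epsilon_j$ is hypergeometric, so $\E\epsilon_j=k/m$ and $\E\epsilon_j^2\le k^2/m^2+k/(mj)$. Put $w_j=(m/j)^{1/8}$, and note that $w_j-w_{j+1}\le w_j/(8j)$. Multiplying (\ref{eq:energy}) by $w_j$ and summing by parts gives
\[
\frac14\sum_{j=3}^mw_jd_j\le1+\sum_{j=3}^{m-1}(w_j-w_{j+1})a_j+C\sum_{j=3}^mw_j\E\epsilon_j^2\le\frac18\sum_{j=3}^mw_jd_j+C\Big(1+\frac{k^2}m\Big).
\]
Since $\sum_{j\le m}1/(jw_j)\le C$, the Cauchy--Schwarz inequality yields
\[
\sum_{j=3}^m\sqrt{d_j/j}\le C(1+k/\sqrt m).
\]

The operators $\Pi_j$ preserve Gaussian means. Step $j$ therefore changes $\E\gamma V_j$ by at most $\E\|\bar\xi\|_2$. For $j\le2$, this is at most $\sqrt N$, by (iv) and the Gaussian Poincar\'e inequality. For $j\ge3$ we use (\ref{eq:xi}). Altogether,
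\[
\gamma\varphi-\E V_0\le C+C\sum_{j=3}^m\sqrt{d_j/j}+\frac{Ck}m\sum_{j=3}^mj^{-1/2}\le C(1+k/\sqrt m),
\]
which is (\ref{eq:bias}). \qed

\subsection{Proofs of the Remaining Results in Section \ref{sec:gauss}}

The upper bounds are derived from one master theorem. Its proof avoids a union bound over the positions of the outliers, which would cost $k\log(n/k)$ in the exponent instead of $k^2/n$.

\begin{thm}\label{thm:master}
Assume $\Sigma\preceq MI$ on $\Theta$. Let $mN\le n\le3mN$, $0\le k\le2n/3$ and $\delta\in(0,1)$. Suppose the $1$-Lipschitz functions $\varphi_\theta$ on $\R^{p\times m}$ satisfy
\[
\E_\theta\varphi_\theta\ge C_1\big(1+k/\sqrt m+\sqrt{\log(1/\delta)}\big),
\]
where $C_1=C_1(M)$ is sufficiently large. Then there are Borel sets $S_\theta\subset\R^{p\times n}$ with $P_\theta^n(S_\theta)\ge1-\delta$ and the following property. If $\varphi_\theta+\varphi_{\theta'}\le0$, then any $x\in S_\theta$ and $x'\in S_{\theta'}$ differ in more than $k$ observations.
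\end{thm}

\begin{proof}
Suppose first that $k>m/4$. Let $S_\theta$ be the set of samples for which $\varphi_\theta>0$ on every subsequence of length $m$. By (G1), its complement has probability at most $2^n\exp(-(\E_\theta\varphi_\theta)^2/(2M))\le\delta$. Two samples that differ in at most $k$ observations share a subsequence of length $m\le n/3$. This proves the claim in this case.

Now let $k\le m/4$. We use only the first $n_0=mN-k$ observations. An \emph{arrangement} places these observations and $k$ placeholders in the $mN$ columns of $m$ blocks. Call it \emph{bad for $(\theta,x)$} if the placeholders lie in distinct blocks and $\D^-(\varphi_\theta)\le0$, where the placeholders are the marked columns. Put $p_0=\exp(-4k^2/m)$ and
\[
S_\theta=\{x:\ \text{the fraction of arrangements that are bad for }(\theta,x)\text{ is less than }p_0/2\}.
\]
By Proposition \ref{prop:depth}, a fixed arrangement is bad with probability at most $\delta p_0/2$ when $C_1$ is large. Markov's inequality gives $P_\theta^n(S_\theta)\ge1-\delta$.

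Suppose that $x\in S_\theta$ and $x'\in S_{\theta'}$ agree outside a set $J\subset\{1,\dots,n_0\}$ of size $k$. Pool the $mN$ points $x_1,\dots,x_{n_0}$ and $(x'_i)_{i\in J}$, and arrange them uniformly at random. This is a uniform arrangement of $x$ in which $x'_J$ fills the placeholders. It is also a uniform arrangement of $x'$ in which $x_J$ fills them. The $2k$ points of $x_J$ and $x'_J$ fall in distinct blocks with probability at least
\[
\prod_{i=0}^{2k-1}(1-i/m)\ge p_0 .
\]
Some arrangement with this property is therefore bad for neither $(\theta,x)$ nor $(\theta',x')$. For this arrangement of the pooled data, $\D(\varphi_\theta)>0$ and $\D(\varphi_{\theta'})>0$, because $\D\ge\D^-$ for either choice of marks. By (\ref{eq:excl}), we cannot have $\varphi_\theta+\varphi_{\theta'}\le0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
We may assume $\omega_2(s)>0$ for $s>0$, since otherwise $\hat\theta=\theta_0$ has zero loss. Take $C_0=8N$, $m_0=\lfloor n/C_0\rfloor$ and $m=6m_0+2$. Then $mN\le n\le3mN$.

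\emph{A fixed level.} Call $s$ a \emph{level} if $s=2^i/\sqrt n\le4$ for an integer $i\ge0$. Put
\[
k_s=\lfloor(s\wedge\tfrac13)n\rfloor,\qquad u=C_2s\sqrt n,\qquad v=u^2+4,
\]
with $C_2=C_2(M)$ large. Then $e^{-v}\le\Phi(-u)/4$ and $\sqrt{v/m_0}+v/m_0\le Cs$. Halve $m$ observations $X$, apply $T_v$ from Lemma \ref{lem:boost}, and form $2T_v-\theta_0$. Under $P_\theta$, the result is within
\[
\rho_s(\theta)=12\,r\Big(\frac{\theta+3\theta_0}4\Big)+C\omega_2(s)
\]
of $\theta$ with probability at least $1-e^{-v}$. Let $q_\theta(X)$ be the probability of this event given $X$, and let $\varphi_\theta$ be $\Phi^{-1}(q_\theta)$ truncated to $[-u,u]$.

By (\ref{eq:smooth}), $\varphi_\theta$ is $1$-Lipschitz. Markov's inequality gives $\PP_\theta(\varphi_\theta<u)\le e^{-v}/\Phi(-u)\le1/4$, so $\E_\theta\varphi_\theta\ge u/2$. If $\|\theta-\theta'\|>\rho_s(\theta)+\rho_s(\theta')$, then $q_\theta+q_{\theta'}\le1$, and hence $\varphi_\theta+\varphi_{\theta'}\le0$.

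For large $C_2$, Theorem \ref{thm:master} applies with $k=2k_s$ and failure probability $e^{-ns^2}$. Denote the resulting sets by $S_{\theta,s}$. Say that $\theta$ \emph{fits at level $s$} if the observed data differ from some element of $S_{\theta,s}$ in at most $k_s$ observations. If $\theta$ and $\theta'$ both fit at level $s$, then
\begin{equation}
\|\theta-\theta'\|\le\rho_s(\theta)+\rho_s(\theta').\label{eq:fit}
\end{equation}

\emph{The estimator.} We choose the level in the manner of Lepski. Consider the pairs $(\theta',s')$ such that $\theta'$ fits at every level $s\ge s'$. Select one, $(\hat\theta,\hat s)$, for which $\rho_{s'}(\theta')$ is at most twice its infimum. If there is no such pair, put $\hat\theta=\theta_0$. The bound below holds for any such selection, on a Borel event. For Borel $r$, the selection can be made universally measurable by the Jankov--von Neumann theorem.

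Given $\epsilon$ and $\delta$, let $s_*$ be the smallest level that is at least $\epsilon+\sqrt{\log(2/\delta)/n}$. This number lies in $[n^{-1/2},2]$, so $s_*$ exists and is at most twice as large. The clean sample lies in $S_{\theta,s}$ for all $s\ge s_*$ with probability at least $1-2e^{-ns_*^2}\ge1-\delta$. On this event, and for every $\epsilon$-corruption, $\theta$ fits at all levels $s\ge s_*$. Hence $\rho_{\hat s}(\hat\theta)\le2\rho_{s_*}(\theta)$. Applying (\ref{eq:fit}) at level $s_*\vee\hat s$ gives
\[
\|\hat\theta-\theta\|\le2\big(\rho_{s_*}(\theta)+\rho_{\hat s}(\hat\theta)\big)\le6\rho_{s_*}(\theta),
\]
which is the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rule}]
The lower bound is that of \citep[Theorem 5.1]{cgr18}. The choice $Q=P_\theta$ gives $\M_n(\epsilon)\ge\M_n(0)$. Two distributions within total variation $\epsilon/(1-\epsilon)$ have a common contaminated version, which gives $\M_n(\epsilon)\ge\omega(\epsilon)/2$.

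Let $\theta,\theta'\in\Theta$ with $|\theta-\theta'|\le s\le1$. The points $(\theta+3\theta_0)/4$ and $(\theta'+3\theta_0)/4$ lie in $\Theta$ and have covariance matrices at least $I/2$. The formula for the Gaussian divergence shows that their $\KL$ is at most $s^2/8$. Use Pinsker's inequality for one observation with $s=\epsilon$, and for $n$ observations with $s=n^{-1/2}$. Since $\Theta$ is convex, we obtain
\begin{equation}
\omega(\epsilon)\ge\omega_2(\epsilon)/4,\qquad\M_n(0)\ge\omega_2(n^{-1/2})/8.\label{eq:moduli}
\end{equation}

By Hoeffding's inequality, with probability at least $7/8$, a sample from Huber's model is an $\epsilon'$-corruption of a clean sample, where $\epsilon'=\epsilon+2/\sqrt n$. We have $\epsilon'\le1/3$ because $C_0$ is large. Apply Theorem \ref{thm:transfer} with $\delta=1/8$ and any constant $r>\M_{\lfloor n/C_0\rfloor}(0)$. This gives
\[
\M_n(\epsilon)\le C\big(\M_{\lfloor n/C_0\rfloor}(0)+\omega_2(\epsilon)+\omega_2(n^{-1/2})\big).
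\]
Both versions of the theorem now follow from (\ref{eq:moduli}).

Finally, suppose $\Sigma=I$ on $\Theta$. Let $\bar x$ be the mean of $m_0\le n$ observations, and put $a=\sqrt{m_0/n}$. Then $\mu_0+a(\bar x-\mu_0)$ is distributed as the mean of $n$ observations with parameter $\mu_0+a(\mu-\mu_0)$. By sufficiency, $\M_{m_0}(0)\le\M_n(0)/a$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ex}]
Let $\Delta$ be a difference of two matrices in $\mathcal F_\alpha$ with $|\Delta|\le\epsilon$. Each column has $\ell_1$ norm at most $\epsilon\sqrt p$, and at most $\epsilon\sqrt{2k+1}+2M_0k^{-\alpha}$ for every $k$. Taking $k=\lceil\epsilon^{-2/(2\alpha+1)}\rceil$ gives the upper bound. For the lower bound, replace $k$ by $k\wedge(p-1)$. Add $c\epsilon/\sqrt k$ to the entries $(1,i)$ and $(i,1)$ of the identity, for $2\le i\le k+1$. For small $c$ the result lies in $\mathcal F_\alpha$. Its distance from $I$ is at most $\epsilon$ in Frobenius norm and equals $c\epsilon\sqrt k$ in the matrix $\ell_1$ norm.

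If $\Delta$ is Toeplitz, each entry at lag at most $p/2$ occurs at least $p$ times. Its operator norm is therefore at most $C\epsilon\sqrt{k/p}+2M_0k^{-\alpha}$ for $1\le k\le p/2$. Take $k=\lfloor p/2\rfloor\wedge\lceil(p/\epsilon^2)^{1/(2\alpha+1)}\rceil$.
\end{proof}

\subsection{Proofs for Sections \ref{sec:prologue} and \ref{sec:convex}}

\begin{proof}[Proof of Proposition \ref{prop:coins}]
Sum the signs of the observations with first coordinate $1$, and divide by $n\epsilon$. This estimator is unbiased, with variance at most $1/(n\epsilon)$. Chebyshev's inequality gives the first bound. The second follows from $\TV(P_t,P_{t'})\ge(1-\epsilon)a|t-t'|/2$.

For the third, take $Q_t(1,\pm1)=(1\mp(1-\epsilon)t)/2$. The masses of $(1-\epsilon)P_t+\epsilon Q_t$ at $(1,\pm1)$ do not depend on $t$. The divergence between the contaminated laws at $t=1$ and $t=-1$ is therefore at most $4a^2/(1-a^2)\le5/(16n)$. By Pinsker's inequality, their $n$-fold products have total variation less than $1/2$. Hence $\M_n(\epsilon)\ge1$.
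\end{proof}

The proof of Theorem \ref{thm:convex} uses an information inequality. Shrinking a family of distributions by a factor $K$ may reduce its information by only a factor $K$. The lemma says that the part which outliers can hide is reduced by $K^2$.

\begin{lemma}\label{lem:info}
Let $(P,Q)$ be a random pair of distributions on a finite set, let $\epsilon<1/5$ and $K\ge1$, and put $F=(1-\epsilon)P+\epsilon Q$. Denote expectations by bars. Then
\[
\E\,\KL\Big(\bar P+\frac{P-\bar P}K\,\Big\|\,\bar P\Big)\le C\Big(\frac\epsilon{K^2}+\frac{\E\,\KL(F\|\bar F)}K\Big).
\]
\end{lemma}

\begin{proof}
Fix a point $x$, and write $a=P(x)$, $b=\epsilon Q(x)$ and $f=F(x)$. We may assume $\bar a>0$. With $\Psi(t)=(1+t)\log(1+t)-t$, put
\[
J_0=\bar a\,\Psi\Big(\frac{a-\bar a}{K\bar a}\Big),\qquad J=\bar f\,\Psi\Big(\frac{f-\bar f}{\bar f}\Big).
\]
The two divergences are the sums of $J_0$ and $J$ over $x$. It suffices to show that $\E J_0\le C(\bar b/K^2+\E J/K)$.

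On the event $G=\{a\le4\bar f\}$, we use $\Psi(t)\le t^2$, so that $K^2J_0\le(a-\bar a)^2/\bar a$. If $\bar a<\bar b$, then $\E[K^2J_0\mathbf 1_G]\le4\bar f+\bar a\le9\bar b$. If $\bar a\ge\bar b$, then $a\le8\bar a$ on $G$, and
\[
K^2J_0\le C\big(\sqrt a-\sqrt{\bar a}\big)^2\le C\Big(\big(\sqrt f-\sqrt{\bar f}\big)^2+b+\bar b\Big)\le C(J+b+\bar b).
\]

Outside $G$ we have $a>\bar a$ and $f\ge0.8a\ge3.2\bar f$. Hence $a\le a\log(a/\bar f)\le CJ$. Using $\Psi(t)\le t\log(1+t)$ for $t\ge0$, and $\bar f\le\bar a+\bar b$, we get
\[
J_0\le\frac aK\Big[\log\frac a{\bar f}+\log\Big(1+\frac{\bar f}{K\bar a}\Big)\Big]\le\frac{CJ}K+\frac a{\bar a}\cdot\frac{\bar b}{K^2}.
\]
Taking expectations completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
Let $R>\M_n(0)$, and let $K\ge K_0$ for a large absolute constant $K_0$. We show that
\begin{equation}
\M_n(\epsilon)\le C\rho,\qquad\text{where }\rho=KR+\omega(\epsilon)+\frac{\omega(\epsilon)}{K\sqrt\epsilon}.\label{eq:K}
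\end{equation}
The theorem follows by taking $K=K_0+\epsilon^{-1/4}\sqrt{\omega(\epsilon)/R}$ and letting $R\downarrow\M_n(0)$.

It is enough to find, for each finitely supported prior on the pairs $(P,Q)$, an estimator with error at most $C\rho$ with probability at least $0.9$. To see this, choose a finite set of pairs that approximates every pair to within $R$ in loss and $0.1$ in the total variation of the sample. Von Neumann's minimax theorem gives one estimator that succeeds with probability at least $0.9$ on this finite set. It then has error at most $C\rho+R$ with probability at least $0.8$ for all pairs.

So fix a prior, and split the sample into three parts of size $n'=\lfloor n/3\rfloor$. We also fix an estimator $T$, based on $m=Cn$ clean observations, that has error at most $3R$ with probability at least $0.999$. To obtain it, run an estimator of accuracy $R$ on independent batches, and select an output within $2R$ of a majority of the outputs.

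\emph{A first list.} Fix $P_0\in\Theta$, and put $n_1=\lceil1000m/K\rceil$. We have $n_1\le n'/4$ when $K_0$ and $n$ are large. With probability at least $0.999$, $n_1$ draws from $P$ suffice to simulate $m$ draws from $P_0+(P-P_0)/K$. Rescaling $T$ thus gives an estimator from $n_1$ clean observations that has error at most $3KR$ with probability at least $0.998$.

Apply this estimator to $B$ independent random subsets of size $n_1$ of the first part. Running a clean estimator on subsets is a familiar device; see, for example, \citep{bbkl}. With probability at least $0.998$, the first part contains at most $(1000\epsilon\wedge\frac14)n'$ outliers. In that case each subset avoids all outliers with probability at least $e^{-C\epsilon n_1}$. The first subset to do so is a clean sample. We can therefore choose $B$ with
\[
\log(B+1)\le C(1+n\epsilon/K)
\]
such that, with probability at least $0.99$, the list contains a point within $3KR$ of $P$. Let $Z$ be the index of the first such point, with $Z=0$ if there is none.

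\emph{A shorter list.} Let $x_1,\dots,x_{n'}$ be the second part. By the chain rule for mutual information, there is $j<n'$ such that
\[
I(Z;x_{j+1}\mid W)\le\frac{\log(B+1)}{n'},
\]
where $W$ consists of the first list and $x_1,\dots,x_j$. Put
\[
P_Z=\E[P\mid Z,W],\qquad\bar P=\E[P\mid W],\qquad P^*=\bar P+(P_Z-\bar P)/K.
\]
These lie in $\Theta$. Balls are convex, so $\|P_Z-P\|\le6KR$ when $Z\ne0$. Apply Lemma \ref{lem:info} to $(P_Z,\E[Q\mid Z,W])$, conditionally on $W$. It gives
\[
m\,\E\,\KL(P^*\|\bar P)\le C\Big(\frac{m\epsilon}{K^2}+\frac{m\log(B+1)}{n'K}\Big)\le Ch,\qquad h=1+\frac{n\epsilon}{K^2}.
\]
By Markov's inequality, $m\,\KL(P^*\|\bar P)\le Ch$ with probability at least $0.99$, for a larger $C$. The event $\{\|T-P^*\|\le3R\}$ has probability at least $1/2$ under $(P^*)^m$. By the data processing inequality, it then has probability at least $e^{-Ch}$ under $\bar P^m$.

The statistician can compute $\bar P$. Run $T$ on $\lceil e^{C'h}\rceil$ samples simulated from $\bar P$, with $C'$ large, and map each output $t$ to $\bar P+K(t-\bar P)$. With overall probability at least $0.97$, this second list $(z_i)$ contains a point $z_{i_*}$ within $9KR$ of $P$.

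\emph{Selection.} Consider the convex sets
\[
\mathcal C_i=\{(1-\epsilon)P'+\epsilon Q':\ P'\in\Theta,\ \|P'-z_i\|\le9KR,\ Q'\text{ arbitrary}\},
\]
and discard the empty ones. Write $H^2(F,F')=\sum_x(\sqrt{F(x)}-\sqrt{F'(x)})^2$. By the theorem of Le Cam and Birg\'e \citep[Chapter 16]{lecam}, two convex sets at distance at least $d$ in $H$ can be tested from $n'$ observations with errors at most $e^{-n'd^2/2}$. Take $d^2=Ch/n$ with $C$ large, and use the third part to test all pairs of sets at distance at least $d$. With probability at least $0.99$, the index $i_*$ wins all its tests.

Output a point $z_i$ whose index wins all its tests. Then $\mathcal C_i$ and $\mathcal C_{i_*}$ are at distance less than $d$. So there are $P',P''\in\Theta$, within $9KR$ of $z_i$ and $z_{i_*}$ respectively, with contaminated versions at distance less than $d$. It remains to show that $\|P'-P''\|\le C\rho$.

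If $n\epsilon\ge K^2$, then $\TV(P',P'')\le(\epsilon+d)/(1-\epsilon)\le C(\epsilon+\sqrt\epsilon/K)$. Shrinking the segment from $P'$ to $P''$ until its total variation length is at most $\epsilon$ gives
\[
\|P'-P''\|\le C\omega(\epsilon)\Big(1+\frac1{K\sqrt\epsilon}\Big).
\]
If $n\epsilon<K^2$, then $H(P',P'')\le d+2\sqrt{2\epsilon}\le CK/\sqrt n$. Let $P^\circ=(P'+P'')/2$. The $\chi^2$ divergence of $P^\circ+a(P'-P'')/2$ from $P^\circ$ is at most $a^2H^2(P',P'')$. For $a=c/K$ with $c$ small, this is at most $1/(8n)$, and the $n$-fold products are within total variation $1/4$. Hence $a\|P'-P''\|/2\le2R$, that is, $\|P'-P''\|\le CKR$. This proves (\ref{eq:K}).
\end{proof}

\end{document}
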